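\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\w}{\boldsymbol w}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of the bulk limit for directed inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inhomogeneous circular law of Hazra and Passuello for the directed Chung--Lu graph. One argument covers all degree scales $\log^2 n\ll s_n\ll n$, and it does not need their pairing condition on the weights. The least singular value is bounded in about a page, without nets, inverse Littlewood--Offord theory or graph expansion: a set of rows of maximal volume determines an approximate kernel vector, which is then tested against the remaining rows. The other estimates come from one determinant identity and the concentration of a single row. In an independent last section we derive the Gaussian fluctuations of the outliers from the Efron--Stein inequality.

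\smallskip\noindent{\it MSC 2020:} 60B20, 05C80.

\noindent{\it Keywords:} circular law, least singular value, sparse random matrices, inhomogeneous random graphs.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large matrix with i.i.d.\ centered entries of variance $1/n$ fill the unit disk uniformly. This is the circular law, proved under minimal assumptions in \cite{TV10}; see \cite{BC12} for its history. Girko's method reduces it to the convergence of the normalized log-determinant of the shifted matrix. The hard step is to show that the smallest singular values do not contribute.

For adjacency matrices of sparse directed graphs this step is delicate, because the entries are discrete and mostly zero. In the homogeneous case, polynomially growing degrees were treated in \cite{GT10,TV08}, degrees above $\log^2n$ in \cite{BR19}, and all diverging degrees in \cite{RT19}. The simplest proof we know there is that of Sah, Sahasrabudhe and Sawhney \cite{SSS23}. It avoids nets, and combines unique-neighbor expansion with a random walk that follows the singular values as rows and columns are revealed. Dense matrices with a variance profile were studied in \cite{CHNR18}. The recent second-moment method of Han and Song \cite{HS26} handles very general profiles, but its hypothesis on the entries excludes atoms, and hence adjacency matrices.

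Hazra and Passuello \cite[Theorem 2.5]{HP26} identified the limiting spectral distribution of the directed Chung--Lu graph. Their proof has two regimes. For polynomial degrees it imports the least singular value bound of \cite{TV08}, which rests on inverse Littlewood--Offord theory. For smaller degrees it adapts the net arguments of \cite{BR17,BR19} through a folding of the matrix, which requires the weights to come in equal pairs. The proof also uses an entrywise Lindeberg replacement and the master equations of \cite{CHNR18}.

In this paper we prove their theorem without any of these inputs. There are two steps. First, we bound the least singular value by a quantitative form of Koml\'os's counting argument. The bound is crude, but it is sufficient when $s_n\gg\log^2n$. Second, we study how a regularized determinant depends on one row. This single computation gives the count of small singular values, the comparison with the Gaussian model, and the concentration. The pairing condition disappears, as anticipated in \cite[Remark 2.4]{HP26}. We also give a short separate proof of the fluctuation theorems \cite[Theorems 2.13 and 2.16]{HP26}.

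\medskip\noindent{\bf Outline.}
Section~\ref{sec:results} contains the statements, the origin of the ideas, and the classical results we quote. Section~\ref{sec:bulk} is the whole proof of the bulk limit. Section~\ref{sec:outliers} concerns the outliers and is independent of it.

\medskip\noindent{\bf Notation.}
For an $n\times n$ matrix $M$, the eigenvalues $\lambda_i(M)$ are listed by decreasing modulus, with ties broken by a fixed rule. The singular values are $\sigma_1(M)\ge\dots\ge\sigma_n(M)$, and $\mu_M=\frac1n\sum_i\delta_{\lambda_i(M)}$ is the empirical spectral distribution (ESD). We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $v_T$ for the vector $v$ with its coordinates outside $T$ set to zero. Scalars are identified with multiples of the identity. The letter $K$ denotes a constant that depends only on the constants in the assumptions and may change from line to line. Throughout, $n$ is large, and we often drop it as a subscript.

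\section{Models and Results}\label{sec:results}

In both models the adjacency matrix $A_n=(a_{xy})_{x,y\in[n]}$ has independent Bernoulli entries with parameters $p_{xy}$, and $s=s_n$ is the scale of the degrees.

\begin{assumption}\label{ass:s}
$\log^2 n\ll s_n\ll n$.
\end{assumption}

\subsection{Directed Chung--Lu model}
Given weights with $\sum_xw_x^+=\sum_xw_x^-=\w$, set
\[
p_{xy}=s_n\frac{w_x^+w_y^-}{\w},\qquad \bar w_x^\pm=\sqrt{n/\w}\;w_x^\pm,\qquad \bar W_n^\pm={\rm Diag}(\bar w_1^\pm,\dots,\bar w_n^\pm).
\]

\begin{assumption}\label{ass:w}
The weights lie in a fixed interval $[c,C]\subset(0,\infty)$, and $\frac1n\sum_x\delta_{(\bar w_x^+,\bar w_x^-)}$ converges weakly to a probability measure $\rho$.
\end{assumption}

Let $G_n=(g_{xy})$ have i.i.d.\ standard complex Gaussian entries, independent of $A_n$. Put
\begin{equation}\label{eq:XY}
X_n=\frac{A_n}{\sqrt{s_n}},\qquad Y_n=\frac1{\sqrt n}(\bar W_n^+)^{1/2}G_n(\bar W_n^-)^{1/2}=\Big(\sqrt{p_{xy}/s_n}\;g_{xy}\Big)_{x,y}.
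\end{equation}
Denote by $\vartheta_z$ the limiting ESD of the Hermitization of $Y_n-z$, that is, the limit of its symmetrized singular value distribution.

\begin{theorem}[Bulk limit]\label{thm:bulk}
Under Assumptions \ref{ass:s} and \ref{ass:w}, the ESD of $A_n/\sqrt{s_n}$ converges weakly in probability to a deterministic, compactly supported probability measure $\mu$, characterized by
\begin{equation}\label{eq:potential}
\int_\C\log|\zeta-z|\,d\mu(\zeta)=\int_\R\log|x|\,d\vartheta_z(x)\qquad\text{for every }z\in\C.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.5]{HP26} one assumes either $s_n\sim n^\alpha$ with $0<\alpha<1$, or Assumption~\ref{ass:s} together with $w^\pm_x=w^\pm_{x+\lfloor n/2\rfloor}$ for $x\le n/2$. Theorem~\ref{thm:bulk} contains both cases.
\end{remark}

\subsection{Higher rank model}
Here $p_{xy}=s_n\sum_{j=1}^r\theta_jv_j^+(x)v_j^-(y)\in[0,1]$, where $r$ is fixed and the vectors $v_j^\pm\in\R^n$ satisfy $(v_i^+)^tv_j^-=\delta_{ij}$.

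\begin{assumption}\label{ass:r}
The numbers $\theta_j$ converge to limits $\bar\theta_1>\dots>\bar\theta_r>0$. The entries of $\sqrt n\,v_j^\pm$ are uniformly bounded. The empirical distribution of the points $\sqrt n\,(v_1^+(x),\dots,v_r^+(x),v_1^-(x),\dots,v_r^-(x))$, $x\in[n]$, converges weakly to a measure $\rho_r$ on $\R^{2r}$.
\end{assumption}

\begin{theorem}[Gaussian fluctuations]\label{thm:clt}
Under Assumptions \ref{ass:s} and \ref{ass:r}, the vector $\sqrt{n/s_n}\,\big(\lambda_i(A_n)-\E\lambda_i(A_n)\big)_{i\le r}$ converges in distribution to a centered Gaussian vector with covariances
\begin{equation}\label{eq:cov}
\iint x_i^-x_j^-\Big(\sum_{k=1}^r\bar\theta_kx_k^+y_k^-\Big)y_i^+y_j^+\,d\rho_r(\boldsymbol x^+,\boldsymbol x^-)\,d\rho_r(\boldsymbol y^+,\boldsymbol y^-).
\end{equation}
\end{theorem}

The Chung--Lu model is the case $r=1$, $\theta_1=\frac1n\sum_x\bar w_x^+\bar w_x^-$, $v_1^+=\bar w^+/\sqrt n$ and $v_1^-=\bar w^-/(\theta_1\sqrt n)$. In \cite{HP26} these limits are proved for $s_n\gg\log^\xi n$ with $\xi>8$.

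\subsection{Methods and discussion}

\subsubsection*{Bulk}
Koml\'os's way to exclude an exact kernel vector of small support is to note that a few rows determine it, while each of the other rows is then unlikely to annihilate it; see \cite[Chapter 14]{Bol01}, and \cite{FKS22} for simple nonsingularity proofs in the sparse case. For approximate kernel vectors we choose the determining rows to have maximal volume, as in Auerbach's lemma and \cite{GT01}. We are not aware of an earlier use of this combination. Enlarging the support in stages is familiar from \cite{GT10,BR17,Coo18}, where each stage needs a net. The last step of our bound is the invertibility via distance of \cite{RV08}.

The count of small singular values is a regularized form of the distance argument of \cite{TV10,BCC14}, close to the Wegner estimates of \cite{ESY10}. Replacing rows one at a time in a log-determinant is also a known device; see for instance \cite{HS26}.

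\subsubsection*{Outliers}
That an outlier is linear in the entries to first order goes back to \cite{FK81}. In \cite{HP26} the remainder is controlled by a fixed-point expansion and high moments. We bound its variance directly. The Efron--Stein inequality plays a similar role for graph Laplacians in \cite{LGLS25}.

\subsubsection*{Quoted results}
Apart from linear algebra and Lindeberg's theorem, we use only the following. Items (d) and (e) serve only to describe the Gaussian limit, and (f) is needed only in Section~\ref{sec:outliers}.
\begin{enumerate}
\item[(a)] \emph{Littlewood--Offord inequality} \cite{Kle70}. If $u_1,\dots,u_N\in\C$ have modulus at least $\delta$, then at most $\binom N{\lfloor N/2\rfloor}$ of the $2^N$ subsets of $[N]$ have their sum in a given open disk of radius $\delta/2$.
\item[(b)] \emph{Concentration} \cite{Tal95,BLM13}. Let $\xi$ have independent coordinates in $[0,1]$, or be a standard Gaussian vector. If $f$ is convex and $L$-Lipschitz, then $\p(|f(\xi)-{\rm Med}\,f(\xi)|\ge t)\le4e^{-t^2/4L^2}$.
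\item[(c)] \emph{Efron--Stein inequality} \cite{BLM13}. For a function $F$ of independent variables, $\Var F\le\sum_i\E\Var_iF$, where $\Var_i$ is the variance in the $i$-th variable alone.
\item[(d)] \emph{Asymptotic freeness} \cite{Voi91}, \cite[Theorem 5.4.5]{AGZ10}. Suppose that finitely many deterministic Hermitian matrices of bounded norm converge jointly in moments. Then these matrices and $G_n/\sqrt n$ converge jointly in $*$-moments, almost surely and in expectation. The limit of $G_n/\sqrt n$ is a circular operator, free from the other limits.
\item[(e)] \emph{Brown measure} \cite{Bro86}, \cite[Chapter 11]{MS17}. For an element $\mathfrak a$ of a von Neumann algebra with a faithful normal tracial state $\tau$, there is a unique probability measure $\mu$ on the spectrum of $\mathfrak a$ such that $\int\log|\zeta-z|\,d\mu(\zeta)=\tau(\log|\mathfrak a-z|)$ for all $z\in\C$.
\item[(f)] \emph{Norm bound} \cite[Corollary 3.12, Remark 3.13]{BvH16}. Let $H$ be $n\times n$ with independent centered real entries bounded by $1$, whose variances sum to at most $\sigma^2$ along each row and column. Then $\p(\|H\|\ge K\sigma+t)\le2ne^{-t^2/K}$ with $K$ universal.
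\end{enumerate}

\subsubsection*{Open points}
For i.i.d.\ entries, \cite{RT19,SSS23} need only $s_n\to\infty$. Our argument does not reach that range, and we do not know whether it can be extended to it without losing its brevity.

\section{Bulk analysis}\label{sec:bulk}

By Assumption~\ref{ass:w} there are constants $c_0,C_0>0$ such that
\begin{equation}\label{eq:flat}
p:=\frac{c_0s}n\le p_{xy}\le\frac{C_0s}n\le\frac12,\qquad x,y\in[n].
\end{equation}
Until Subsection~\ref{sec:proof} we use nothing else about the $p_{xy}$. Set $\ell_n=\log^2n/\log s$, and note that $\ell_n\ge\log n$.

\subsection{Least singular value}

\begin{theorem}\label{thm:least}
Let $D$ be a deterministic complex matrix with $\|D\|\le n$, and let $M=A+D$. Then
\[
\p\big(\sigma_n(M)<e^{-33\ell_n}\big)\le K/\sqrt s.
\]
\end{theorem}

Note that $\|M\|\le2n$. Call a vector \emph{$(k,\delta)$-spread} if at least $k$ of its coordinates have modulus at least $\delta$, and define the event
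\[
\cE(k,\delta)=\big\{\text{every unit vector $v\in\C^n$ with $\|Mv\|<\delta$ is $(k,\delta)$-spread}\big\}.
\]

\begin{lemma}[Small ball]\label{lem:ball}
If $u$ is deterministic and $(k,\delta)$-spread, then $\p(|(Mu)_x|<\delta/2)\le(1+kp)^{-1/2}$ for every $x$.
\end{lemma}

\begin{proof}
Generate $a_{xy}$ as follows: with probability $2p$ toss a fair coin, and otherwise toss a coin with parameter $(p_{xy}-p)/(1-2p)$. Fix $k$ indices $y$ with $|u_y|\ge\delta$, and let $N\sim{\rm Bin}(k,2p)$ be the number of them that use the fair coin. Condition on everything except the outcomes of these $N$ tosses. By (a), the conditional probability is at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$. The claim follows from Jensen's inequality and
\[
\E\frac1{N+1}=\int_0^1(1-2pt)^k\,dt\le\frac{1-e^{-2kp}}{2kp}\le\frac1{1+kp},
\]
where the last step is the inequality $\tanh(kp)\le kp$.
\end{proof}

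The next lemma is the main step.

\begin{lemma}[Growth of the support]\label{lem:growth}
For integers $1\le k,t\le n/2$ and for $0<\delta\le1$,
\[
\p\big(\cE(k,\delta)\setminus\cE(t,\delta/n^3)\big)\le\binom nt^2(1+kp)^{-n/4}.
\]
\end{lemma}

\begin{proof}
For $I,T\subset[n]$ of size $t$, let $u^{I,T}$ minimize $\|(Mu)_I\|$ among unit vectors $u$ supported in $T$. We choose it as a function of the rows in $I$. Consider the event
\[
\mathcal B_{I,T}=\big\{u^{I,T}\text{ is $(k,\delta)$-spread, and }|(Mu^{I,T})_x|<\delta/2\text{ for all }x\notin I\big\}.
\]
Conditionally on the rows in $I$, the vector $u^{I,T}$ is fixed and the other rows are independent. Lemma~\ref{lem:ball} thus gives $\p(\mathcal B_{I,T})\le(1+kp)^{-(n-t)/2}\le(1+kp)^{-n/4}$. It remains to show that the event in the statement forces some $\mathcal B_{I,T}$.

Put $\delta'=\delta/n^3$. If $\cE(t,\delta')$ fails, there are a unit vector $v$ with $\|Mv\|<\delta'$ and a set $T$ of size $t$ outside which $|v_y|<\delta'$. Then $\|v-v_T\|\le\sqrt n\,\delta'\le1/2$, so $v'=v_T/\|v_T\|$ satisfies
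\[
\|Mv'\|\le2\big(\delta'+2n\sqrt n\,\delta'\big)\le6n^{3/2}\delta'.
\]

Restrict the $n$ rows of $M$ to the columns in $T$. Among these vectors choose a basis of their span with maximal volume, that is, with the largest modulus of the determinant in fixed coordinates on the span. By Cramer's rule, each of the $n$ vectors is a combination of the chosen ones with coefficients of modulus at most $1$. Let $I$ be a set of size $t$ containing the chosen indices. For every $u$ supported in $T$ and every $x$, we get $|(Mu)_x|\le\sum_{i\in I}|(Mu)_i|$, and therefore $\|Mu\|\le n\|(Mu)_I\|$. By the minimality of $u^{I,T}$,
\[
\|Mu^{I,T}\|\le n\|(Mu^{I,T})_I\|\le n\|Mv'\|\le6\delta/\sqrt n<\delta/2.
\]
On $\cE(k,\delta)$ this implies that $u^{I,T}$ is $(k,\delta)$-spread, so $\mathcal B_{I,T}$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
Let $k_*=\lfloor n/250\rfloor$, so that $\binom nt^2\le e^{n/16}$ for $t\le k_*$. Set
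\[
b=\lceil s^{1/4}\rceil,\qquad k_j=\min(b^j,k_*),\qquad\delta_j=n^{-3j-1}.
\]
The event $\cE(k_0,\delta_0)=\cE(1,1/n)$ always holds. We apply Lemma~\ref{lem:growth} with $k=k_j$ and $t=k_{j+1}\le bk$. Since $b\log n\ll s$,
\[
2\log\binom nt\le\min\Big(2bk\log n,\frac n{16}\Big)\le\frac{\min(c_0ks,n)}{16},
\qquad
\frac n4\log(1+kp)\ge\frac{\min(c_0ks,n)}8.
\]
Hence $\p(\cE(k_j,\delta_j)\setminus\cE(k_{j+1},\delta_{j+1}))\le e^{-c_0s/16}$. For $J=\lceil4\log n/\log s\rceil$ we have $k_J=k_*$ and $\delta:=\delta_J\ge e^{-16\ell_n}$. So $\cE(k_*,\delta)$ fails with probability at most $Je^{-c_0s/16}\le1/\sqrt s$. The same is true of the corresponding event for $M^t$, since \eqref{eq:flat} is invariant under transposition.

For each $x$, choose a unit vector $u^x$ with $(Mu^x)_y=0$ for all $y\ne x$, as a function of the rows other than $x$. By Lemma~\ref{lem:ball}, the event
\[
\mathcal F_x=\big\{u^x\text{ is $(k_*,\delta)$-spread, and }|(Mu^x)_x|<\delta/2\big\}
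\]
has probability at most $(1+k_*p)^{-1/2}\le K/\sqrt s$.

Suppose that $\cE(k_*,\delta)$ holds for both $M$ and $M^t$, and that $\sigma_n(M)<\delta^2/2$. Take a unit vector $v$ with $\|M^tv\|<\delta^2/2$. Then $|v_x|\ge\delta$ for at least $k_*$ indices $x$. For each of them,
\[
\delta\,\|Mu^x\|\le|v_x(Mu^x)_x|=|v^tMu^x|<\delta^2/2 .
\]
Thus $\|Mu^x\|<\delta/2$, the vector $u^x$ is $(k_*,\delta)$-spread, and $\mathcal F_x$ occurs. By Markov's inequality, the probability that at least $k_*$ of the events $\mathcal F_x$ occur is at most $(n/k_*)K/\sqrt s$. Since $\delta^2/2\ge e^{-33\ell_n}$, the proof is complete.
\end{proof}

\subsection{Intermediate singular values}

For an $n\times n$ matrix $M$ and $\eta\ge0$, let
\[
L_\eta(M)=\frac1{2n}\log\det(M^*M+\eta^2)=\frac1{2n}\sum_{i=1}^n\log\big(\sigma_i(M)^2+\eta^2\big).
\]
This is increasing in $\eta$, and $L_0(M)=\frac1n\log|\det M|$. Fix $\eta>0$. Write $R_x^*$ for the $x$-th row of $M$, and $M_x$ for $M$ with that row set to zero. Define
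\[
Q_x=\eta^2(M_x^*M_x+\eta^2)^{-1},\qquad d_x=\|Q_x^{1/2}R_x\|.
\]
The matrix $Q_x$ does not depend on row $x$, and $0\le Q_x\le1$. Since $M^*M=M_x^*M_x+R_xR_x^*$,
\begin{equation}\label{eq:row}
\det(M^*M+\eta^2)=\big(1+d_x^2/\eta^2\big)\det(M_x^*M_x+\eta^2).
\end{equation}

Now fix $z\in\C$ and take $M=Z-z$, where each row of $Z$ is the corresponding row of either $X$ or $Y$ in \eqref{eq:XY}. Let $\E_x$ and $\p_x$ refer to row $x$ alone, and set $\bar d_x=(\E_xd_x^2)^{1/2}$.

\begin{lemma}[One row]\label{lem:row}
Whatever the other rows are,
\begin{gather}
\bar d_x^{\,2}=\|Q_x^{1/2}\,\E R_x\|^2+\sum_y\Var\big(R_x(y)\big)\,(Q_x)_{yy},\label{eq:mean}\\
\p_x\big(|d_x-\bar d_x|\ge t\big)\le Ke^{-st^2/K},\qquad t\ge0.\label{eq:conc}
\end{gather}
\end{lemma}

\begin{proof}
The identity holds because the coordinates of $R_x$ are independent. Since $\|Q_x\|\le1$ and $C_0/n\le1/s$, the quantity $d_x$ is a convex, $s^{-1/2}$-Lipschitz function of the Bernoulli or standard Gaussian variables in row $x$. So (b) gives \eqref{eq:conc} with the median in place of $\bar d_x$. Integrating that bound yields $|\bar d_x-{\rm Med}\,d_x|\le(\E_x|d_x-{\rm Med}\,d_x|^2)^{1/2}\le K/\sqrt s$, and this shift only changes $K$.
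\end{proof}

\begin{proposition}\label{prop:wegner}
For all $z\in\C$ and $0<\eta'<\eta$,
\[
\E\big[L_\eta(X-z)-L_{\eta'}(X-z)\big]\le K\Big(\eta+\frac{\log s}s\,\log\frac\eta{\eta'}\Big).
\]
\end{proposition}

\begin{proof}
Take $M=X-z$ and put $m_\eta=\eta\,\partial_\eta L_\eta(M)=\frac{\eta^2}n\Tr(MM^*+\eta^2)^{-1}$. It suffices to prove that $\E m_\eta\le K(\eta+s^{-1}\log s)$ for all $\eta>0$, and then to integrate against $d\eta/\eta$.

Deleting row and column $x$ of $MM^*+\eta^2$ leaves a matrix with determinant $\eta^{-2}\det(M_x^*M_x+\eta^2)$. By Cramer's rule and \eqref{eq:row},
\[
m_\eta=\frac1n\sum_x\frac{\eta^2}{\eta^2+d_x^2}.
\]
Moreover $\Tr Q_x\ge nm_\eta$, because $M_x^*M_x\le M^*M$. Distinguishing whether $m_\eta\ge\delta$, we get for every $\delta>0$
\[
m_\eta\le\delta+\frac1n\sum_x\mathbf 1_{\{\Tr Q_x\ge n\delta\}}\frac{\eta^2}{\eta^2+d_x^2}.
\]
The event $\{\Tr Q_x\ge n\delta\}$ does not depend on row $x$. On it, \eqref{eq:flat} and \eqref{eq:mean} give $\bar d_x^{\,2}\ge c_0\delta/2$, and then \eqref{eq:conc} gives $\p_x(d_x\le\bar d_x/2)\le Ke^{-s\delta/K}$. Hence
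\[
\E m_\eta\le\delta+K\eta^2/\delta+Ke^{-s\delta/K}.
\]
Choose $\delta=\eta+Ks^{-1}\log s$.
\end{proof}

\subsection{Comparison with the Gaussian matrix}

\begin{proposition}\label{prop:compare}
For all $z\in\C$ and $\eta>0$,
\[
\E\big|L_\eta(X-z)-\E L_\eta(Y-z)\big|\le\frac K\eta\Big(\frac1{\sqrt s}+\sqrt{\frac sn}\Big).
\]
\end{proposition}

\begin{proof}
The function $\varphi(t)=\log(\eta^2+t^2)$ is $\eta^{-1}$-Lipschitz. By \eqref{eq:row}, $L_\eta(M)$ equals $\varphi(d_x)/2n$ plus a term that does not depend on row $x$. By \eqref{eq:conc},
\begin{equation}\label{eq:phi}
\E_x|\varphi(d_x)-\varphi(\bar d_x)|^2\le K/(\eta^2s).
\end{equation}
Applying (c) to the rows gives $\Var L_\eta(X-z)\le K/(\eta^2sn)$.

To compare the means, replace the rows of $X$ by those of $Y$ one at a time. When row $x$ is replaced, $Q_x$ is unchanged. The mean of $R_x$ changes by a vector of squared norm $\sum_yp_{xy}^2/s\le C_0^2s/n$. The variances of its coordinates increase by $p_{xy}^2/s$, and these increments have the same sum. So \eqref{eq:mean} shows that $\bar d_x$ changes by at most $2C_0\sqrt{s/n}$. Together with \eqref{eq:phi}, this bounds the change in $\E L_\eta$ by $K(s^{-1/2}+\sqrt{s/n})/(n\eta)$. Now sum over $x$.
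\end{proof}

\subsection{Proof of the bulk result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
We first describe the limit. By Assumption~\ref{ass:w} and (d), $Y_n$ converges in $*$-moments to the bounded operator $\mathfrak a=\mathfrak d_+^{1/2}\mathfrak c\,\mathfrak d_-^{1/2}$. Here $\mathfrak c$ is circular and free from the commuting pair $(\mathfrak d_+,\mathfrak d_-)$, which has joint law $\rho$. Thus $\vartheta_z$ is the symmetrized law of $|\mathfrak a-z|$. By (e), the Brown measure $\mu$ of $\mathfrak a$ has compact support and satisfies \eqref{eq:potential} for every $z$. Write $U(z)$ for the two sides of \eqref{eq:potential}. This function determines $\mu$, since $\mu=\Delta U/2\pi$.

Fix $z$, and abbreviate $L_\eta=L_\eta(X-z)$ and $U_\eta=\frac12\int\log(x^2+\eta^2)\,d\vartheta_z(x)$. Convergence of the expected moments gives $\E L_\eta(Y-z)\to U_\eta$ for each $\eta>0$. By Proposition~\ref{prop:compare},
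\begin{equation}\label{eq:one}
\E|L_\eta-U_\eta|\to0.
\end{equation}
Letting $n\to\infty$ in Proposition~\ref{prop:wegner}, and then $\eta'\downarrow0$ by monotone convergence, we find
\begin{equation}\label{eq:two}
0\le U_\eta-U(z)\le K\eta.
\end{equation}
Put $\eta_n=e^{-35\ell_n}$. For fixed $\eta\le1$ and large $n$, Proposition~\ref{prop:wegner} and Assumption~\ref{ass:s} give
\begin{equation}\label{eq:three}
\E|L_\eta-L_{\eta_n}|\le K\Big(\eta+\frac{\log^2n}s\Big)=K\eta+o(1).
\end{equation}
By Theorem~\ref{thm:least} with $D=-z\sqrt s$, with probability tending to one we have $\sigma_n(X-z)\ge e^{-33\ell_n}/\sqrt s\ge n\eta_n$. On that event,
\begin{equation}\label{eq:four}
0\le L_{\eta_n}-L_0\le n^{-2}.
\end{equation}
Since $\eta$ is arbitrary, \eqref{eq:one}--\eqref{eq:four} show that, for every $z$,
\[
V_n(z):=\int\log|\zeta-z|\,d\mu_{X_n}(\zeta)=L_0\longrightarrow U(z)\qquad\text{in probability}.
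\]

The conclusion is now standard. For a disk $B$ we have $\int_B\log^2|\zeta-z|\,d^2z\le K_B(1+|\zeta|^2)$, and Schur's inequality gives $\E\int|\zeta|^2d\mu_{X_n}\le\frac1n\E\|X_n\|_F^2\le C_0$. Hence $V_n-U$ is bounded in $L^2(\p\otimes{\rm Leb}_B)$. It tends to zero in measure, and therefore in $L^1$. For every smooth compactly supported $f$,
\[
\int f\,d\mu_{X_n}-\int f\,d\mu=\frac1{2\pi}\int\Delta f\,(V_n-U)\,d^2z\longrightarrow0\qquad\text{in }L^1(\p).
\]
As $\mu$ is a probability measure, this is weak convergence in probability.
\end{proof}

\begin{remark}
The product form of $p_{xy}$ was used only to identify $\mathfrak a$. The same proof applies to any profile satisfying \eqref{eq:flat} for which the Gaussian matrix $(\sqrt{p_{xy}/s}\,g_{xy})$ converges in expected $*$-moments to a bounded operator.
\end{remark}

\section{Analysis of outliers}\label{sec:outliers}

We now work under Assumptions \ref{ass:s} and \ref{ass:r}, so that $p_{xy}\le Ks/n$. Write $S=\E A=s\sum_j\theta_j\Pi_j$, where the projections $\Pi_j=v_j^+(v_j^-)^t$ have bounded norm.

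\begin{proposition}\label{prop:linear}
For $l\le r$, the variable $F(A)=\lambda_l(A)-(v_l^-)^tAv_l^+$ satisfies $\E|F-\E F|^2\le K/n$.
\end{proposition}

\begin{proof}
By (f), there is a constant $K_0$ such that $\Omega=\{\|A-S\|\le K_0\sqrt s\}$ has probability at least $1-n^{-10}$. Let $\Lambda=\{0,s\theta_1,\dots,s\theta_r\}$. We have
\[
(\zeta-S)^{-1}=\sum_j\frac{\Pi_j}{\zeta-s\theta_j}+\frac{1-\sum_j\Pi_j}\zeta,\qquad\text{so}\qquad\|(\zeta-S)^{-1}\|\le\frac K{{\rm dist}(\zeta,\Lambda)}.
\]
If $\|B-S\|\le K_0\sqrt s+1$, the Neumann series shows that the spectrum of $B$ lies within distance $K\sqrt s$ of $\Lambda$. By continuity along the segment from $S$ to $B$, exactly one eigenvalue lies near each $s\theta_j$, and it is $\lambda_j(B)$.

Let $\Gamma$ be the circle with center $s\theta_l$ and radius $\varepsilon s$, where $\varepsilon$ is one third of the smallest gap between $0,\bar\theta_r,\dots,\bar\theta_1$. Suppose that $\Omega$ holds, and write $\lambda=\lambda_l(A)$. On $\Gamma$, the Neumann series gives $\|(\zeta-A)^{-1}-(\zeta-S)^{-1}\|\le Ks^{-3/2}$. Inside $\Gamma$,
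\[
(\zeta-A)^{-1}=\frac P{\zeta-\lambda}+H(\zeta),
\]
with $P$ of rank one and $H$ analytic. Integrating along $\Gamma$ gives $\|P-\Pi_l\|\le K/\sqrt s$. The maximum principle gives $\|H\|\le K/s$ inside $\Gamma$.

Let $A^{xy}=A+te_xe_y^t$, with $t=1-2a_{xy}$, be the matrix obtained by flipping one entry. Inside $\Gamma$,
\[
\det(\zeta-A^{xy})=\frac{\det(\zeta-A)}{\zeta-\lambda}\Big[(\zeta-\lambda)\big(1-tH_{yx}(\zeta)\big)-tP_{yx}\Big],
\]
and the first factor has no zeros. The bracket therefore vanishes at $\lambda_l(A^{xy})$, which yields
\[
\lambda_l(A^{xy})-\lambda=tP_{yx}\big(1+O(1/s)\big).
\]
Under the same flip, $(v_l^-)^tAv_l^+$ changes by $t(\Pi_l)_{yx}$. Since $P-\Pi_l$ has rank at most two, on $\Omega$ we obtain
\[
\sum_{x,y}|F(A^{xy})-F(A)|^2\le2\|P-\Pi_l\|_F^2+Ks^{-2}\|P\|_F^2\le K/s.
\]
Outside $\Omega$ the sum is at most $Kn^4$, because $|F|\le Kn$. By (c),
\[
\E|F-\E F|^2\le\sum_{x,y}p_{xy}\,\E|F(A^{xy})-F(A)|^2\le\frac{Ks}n\Big(\frac1s+n^{-6}\Big)\le\frac Kn.\qedhere
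\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By Proposition~\ref{prop:linear}, $\sqrt{n/s}\,(\lambda_i(A)-\E\lambda_i(A))$ differs by $O(s^{-1/2})$ in $L^2$ from
\[
\sqrt{\frac ns}\,\sum_{x,y}v_i^-(x)\,(a_{xy}-p_{xy})\,v_i^+(y).
\]
The summands are independent, centered, and bounded by $K/\sqrt{ns}$ after scaling. The covariance of the $i$-th and $j$-th sums is
\[
\frac ns\sum_{x,y}p_{xy}(1-p_{xy})\,v_i^-(x)v_j^-(x)\,v_i^+(y)v_j^+(y),
\]
which converges to \eqref{eq:cov} by Assumption~\ref{ass:r} and $\max p_{xy}\to0$. Lindeberg's theorem, applied to each linear combination of the $r$ sums, completes the proof.
\end{proof}

\end{document}
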